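\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfz}{\mathsf z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On finite type invariants of flat virtual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vassiliev's question whether knots are determined by their finite type invariants has an analogue for flat virtual knots, that is, for closed curves on surfaces up to homotopy and stabilization. We answer this analogue affirmatively: integer valued Goussarov--Polyak--Viro invariants distinguish all flat virtual knots. We prove the same for long flat virtual knots and for flat virtual string links.
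\end{abstract}
\maketitle

\section{Introduction}

\subsection{Closed and long flat virtual knots}
A generic closed curve on an oriented surface has a \emph{diagram}. This is a circle with one chord for each double point, the chord recording the orientation of the crossing. Equivalently, it is the curve together with its regular neighbourhood. A \emph{flat virtual knot} \cite{Ka}, or virtual string \cite{T2}, is a diagram modulo the flat Reidemeister moves. Each move is realized by a homotopy on some surface, so flat virtual knots are curves on closed oriented surfaces up to homotopy, orientation preserving homeomorphism and stabilization \cite{CKS}. Replacing the circle by $\ell$ ordered oriented intervals one gets \emph{flat virtual string links}, called \emph{long flat virtual knots} if $\ell=1$.

Let $D$ be a diagram with set of chords $E$. For $s\in\{0,1\}^E$ let $D_s$ be obtained by erasing the chords $e$ with $s_e=0$. Following Goussarov, Polyak and Viro \cite{GPV}, a $\Q$-valued invariant $v$ is of \emph{finite type}, of degree $\le d$, if for every $D$ the function $s\mapsto v(D_s)$ is given by a polynomial of degree $\le d$. Equivalently, $v$ vanishes on
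$$
\la D\ra:=\sum_{D'\subset D}(-1)^{\#D-\#D'}D'
$$
whenever $D$ has more than $d$ chords. Finite type invariants form an algebra. Each of them is a finite linear combination of numbers of subdiagrams, so it has a non-zero integer valued multiple.

The basic problem of any theory of finite type invariants is whether they are complete. This is known for braids (Kohno, Bar-Natan \cite{BN}) and for doodles (Merkov \cite{Me}), which are plane curves for which the third Reidemeister move is forbidden. For flat virtual knots, invariants of small degree were studied in \cite{GI,BHLR}. Chu \cite{Ch} found a normal form for flat virtual string links, and Bar-Natan, Dancso and van der Veen \cite{BDV} found one for all acyclic virtual tangles. The problem list \cite{FIKM} points out that the closed case is much less understood. To the best of our knowledge, completeness has been open both for closed and for long flat virtual knots.

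\subsection{Completeness}
Our main result, proven in \S3, is that \emph{any two distinct flat virtual knots are distinguished by an integer valued finite type invariant}. In \S2 we prove the same for flat virtual string links with any number of strands. Links with several closed components are not treated.

The method is suggested by the construction of a minimal resolution for quantizable odd Lie bialgebras by Khoroshkin, Merkulov and Willwacher \cite{KMW}. They use a path filtration to put all cobrackets before all brackets, and then pass from Lie to associative algebras. What is left is a relation among consecutive letters of a word, which they control by an ordering for which the leading monomials do not overlap.

For string links we follow this route closely. A path filtration puts all overcrossings before all undercrossings. What is left is a relation between consecutive entries of a permutation, which we treat inside free associative algebras.

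A closed curve has no beginning, and the path filtration is not available. Instead we use refinements of the bracket and cobracket of the Goldman--Turaev Lie bialgebra to manufacture, out of the curve, a system of generators of the surface group. To such a system we attach an associative algebra with one relation which does not change under stabilization. The last step of \cite{KMW}, a suitably chosen leading monomial without overlaps, then supplies coordinates on this algebra, and they turn out to be of finite type. The two purely algebraic lemmas are in the Appendix.

\subsection{Some notation}
The letter $\Si$ stands for a closed connected oriented surface. Group algebras are taken over $\Q$ and completed with respect to the augmentation ideal. In a complete algebra $V$ the symbols $(r)$ and $[X,V]$ denote the \emph{closures} of the two-sided ideal generated by $r$ and of the space of commutators with $X$. We write $\Ad(g)y=gyg^{-1}$.

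\section{\bf Flat virtual string links}

\subsection{Descending diagrams}
Run through the strands in their order, and declare each crossing to be an overcrossing at the first visit. Chords become signed arrows, pointing from the over- to the undercrossing, and each tail precedes its head. Flat virtual string links are thus the same as such \emph{descending} Gauss diagrams modulo Reidemeister moves between descending diagrams. The move R1 removes an arrow with adjacent ends. The move R2 removes two arrows of opposite signs with adjacent tails and adjacent heads.

For arrows $e,f$ write $e\to f$ if the head of $e$ precedes the tail of $f$ on the same strand. A Gauss diagram is \emph{acyclic} if this relation has no cycles, and \emph{OU} if it is empty. Descending diagrams are acyclic. Suppose that the head of $e$ is immediately followed by the tail of $f$. The \emph{glide move} interchanges these two ends and adds two arrows $e',e''$ of opposite signs. Their tails are the two neighbours of the tail of $e$, and their heads are the two neighbours of the head of $f$. On descending diagrams this is a composition of flat Reidemeister moves.

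We use the following result \cite[\S\S3--4]{BDV}. \emph{Glide moves, followed by removals of type R1 and R2, turn an acyclic diagram into an OU diagram admitting no further removals. This reduced form is unique, and is invariant under Reidemeister moves between acyclic diagrams.} In particular, it is a complete invariant of flat virtual string links.

\subsection{\bf Theorem}
{\em Integer valued finite type invariants distinguish all flat virtual string links.}

\begin{proof}
{\sc Claim I}: {\em Let $v$ be an invariant of flat virtual string links. If $v\la D\ra=0$ for all descending OU diagrams with more than $d$ arrows, then $v$ has degree $\le d$.}

\smallskip
We use a version of Kontsevich's path filtration \cite{MV}. Put $p(D)=\sum3^m$, the sum over all chains $e_1\to\dots\to e_m$, $m\ge1$, in $D$. Erasing arrows does not increase $p$.

Let $D'$ be obtained from a descending $D$ by a glide move at $e,f$. Among the old arrows only the relation $e\to f$ changes: it disappears. A chain of $D'$ contains at most one of $e',e''$, and replacing that arrow by $e\to f$ gives a chain of $D$. Thus each chain of length $m$ through $e\to f$ is traded for at most two chains of length $m-1$, and $p(D')<p(D)$.

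Let $C$ be the set of arrows of $D$ other than $e,f$. The glide move applies in the presence of any subset of $C$. The alternating sum over these subsets gives
$$
\sum_{S\subset\{e,f\}}v\la C\cup S\ra=\sum_{S\subset\{e,f,e',e''\}}v\la C\cup S\ra,
$$
with subdiagrams of $D$ on the left and of $D'$ on the right. The terms $S=\emptyset,\{e\},\{f\}$ are the same on both sides. The terms $S=\{e'\},\{e''\},\{e',e''\}$ add up to zero by R2. Hence $v\la D\ra$ is a sum of values $v\la D''\ra$ with $\#D''\ge\#D$ and $p(D'')<p(D)$. A descending diagram which is not OU admits a glide move, so Claim I follows by induction on $p$.

\smallskip
Let $\mathcal O$ be the vector space whose basis is the set of OU diagrams modulo R2. Let $F^k\subset\mathcal O$ be spanned by the $\la D\ra$ with $\#D\ge k$.

\smallskip
{\sc Claim II}: $\bigcap_kF^k=0$.

\smallskip
In terms of the elements $\la D\ra$ the defining relations of $\mathcal O$ read
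\begin{equation}\label{R2}
\la C\cup\{e,f\}\ra+\la C\cup\{e\}\ra+\la C\cup\{f\}\ra=0,
\end{equation}
where $e,f$ is a pair removable by R2. So $\mathcal O$ is spanned by those $\la D\ra$ for which $D$ has no such pair.

List the tails of $D$ strand by strand, putting a marker $\sfz_i$ after the $i$-th strand. List the heads in the same way, with the same markers. The set of arrows and markers now has two linear orders, so it is a permutation. Label its entries by $\sfa$ for a positive arrow, by $\sfb$ for a negative one, and by $\sfz_i$ for a marker. This labelled permutation determines $D$. A pair removable by R2 is a pair of entries $\sfa,\sfb$ consecutive in both orders.

Let $Z\la D\ra$ be the value of this labelled permutation in the algebra $M$ of Lemma~\ref{two}. By \eqref{inv}, $Z$ respects the relations \eqref{R2}. By the same Lemma it sends our spanning set to a linearly independent set, so $Z:\mathcal O\to M$ is injective. Since $Z(F^k)\subset M_{\ge k}$, Claim II follows.

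\smallskip
It remains to take care of R1. Let $\kappa_i$ insert a positive arrow with adjacent ends between the tails and the heads of the $i$-th strand. These are commuting operators on $\mathcal O$, and $\kappa_i^{-1}$ inserts a negative arrow. As $(\kappa_i^{\pm1}-1)\la D\ra=\la\kappa_i^{\pm1}D\ra$, the operators $\kappa_i^{\pm1}-1$ raise the filtration. Let $w_i(D)$ be the sum of the signs of the arrows with both ends on the $i$-th strand. For a linear form $\lambda$ on $\mathcal O/F^{d+1}$ put, in multi-index notation,
$$
v(D):=\lambda\big(\kappa^{-w(D)}D\big)=\sum_{|j|\le d}\binom{-w(D)}{j}\,\lambda\big((\kappa-1)^jD\big).
$$
The two factors of a summand have degrees $\le|j|$ and $\le d-|j|$, so $v$ has degree $\le d$ on OU diagrams. It is invariant under R1 and R2. Through the reduced form it defines an invariant of flat virtual string links, which has degree $\le d$ by Claim I. Distinct reduced forms give distinct elements $\kappa^{-w(D)}D$ of $\mathcal O$, and by Claim II some $\lambda$ separates them.
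\end{proof}

\section{\bf Flat virtual knots}

\subsection{Configurations}
Let $\Ga$ be a finite disjoint union of roses (wedges of oriented circles, called petals). A \emph{loop} of $\Ga$ is a free homotopy class of closed paths in $\Ga$. A \emph{configuration} is a homotopy class of maps $\varphi:\Ga\to\Si$. In other words, it is a list of tuples in $\pi_1\Si$, each tuple taken up to simultaneous conjugation.

A generic representative of $\varphi$ has a diagram $D$, namely the map from $\Ga$ to the oriented regular neighbourhood $N$ of its image. It is encoded by cyclic orders at the vertices and by chords on the edges, so $D_s$ makes sense. A function of configurations, defined for all $\Si$, is \emph{stable} if its value depends only on the diagram of a generic representative. A stable function $F$ is of \emph{finite type} if the functions $s\mapsto F(D_s)$ are polynomials of degree bounded independently of $D$. Such functions form an algebra. For a circle they are the finite type invariants of flat virtual knots.

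\subsection{Marked brackets and cobrackets}
We need the Goldman bracket \cite{Go} and the Turaev cobracket \cite{T1} in a form where the crossing is remembered rather than smoothed. Such forms go back to Andersen, Mattes and Reshetikhin \cite{AMR} and to Cahn \cite{Ca}. Write $\{g,h\}$ for the class of the ordered pair $(g,h)$ under simultaneous conjugation. For generic curves $u,u':\R/\Z\to\Si$ put
$$
\beta(u,u')=\sum_{p\in u\cap u'}\varepsilon_p\{u_p,u'_p\},\qquad
\mu(u)=\sum_{\substack{t\ne t'\\ u(t)=u(t')}}\varepsilon_{t,t'}\big(\{g,h\}-\{1,h\}-\{g,1\}+\{1,1\}\big).
$$
Here $\varepsilon$ is the sign of the ordered pair of tangent vectors, $u_p$ is $u$ based at $p$, and $g,h$ are the parts of $u$ from $t$ to $t'$ and from $t'$ to $t$. For a based loop $x$ put also
$$
\beta_x(u)=\sum_{p\in x\cap u}\varepsilon_p\,u_p\ \in\ \Z[\pi_1\Si/\!\sim_x],
$$
where $u_p$ is carried to the base point along $x$, and $\sim_x$ is conjugation by powers of $x$.

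All three sums are homotopy invariant. A second Reidemeister move creates terms which cancel, and a third one changes nothing. A first one creates terms of $\mu$ with $g=1$ or $h=1$, which vanish. When $p$ passes the base point of $x$, the element $u_p$ is conjugated by $x^{\pm1}$.

\subsubsection{\bf Lemma}\label{ops}
{\em Let $u,u'$ be loops of $\Ga$ and let $F$ be a finite type function for a graph $\Ga^+\supset\Ga$, extended linearly. Then the following are finite type functions for $\Ga$:
\begin{itemize}
\item[(a)] $F(\varphi,\varphi u)$, if $\Ga^+$ is $\Ga$ with an extra circle;
\item[(b)] $F(\varphi,\beta(\varphi u,\varphi u'))$ and $F(\varphi,\mu(\varphi u))$, if $\Ga^+$ is $\Ga$ with an extra rose with two petals;
\item[(c)] $F(\varphi,\beta_{\varphi x}(\varphi u))$, if $\Ga^+$ is $\Ga$ with an extra petal $y$ on the rose of a petal $x$, and $F$ is invariant under $y\mapsto xyx^{-1}$.
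\end{itemize}}

\begin{proof}
Let $D$ be a diagram of $\varphi$. Its neighbourhood $N$ consists of discs around the vertices, squares around the crossings, and bands. Draw the loops in $N$ so that their branches are disjoint in the bands and go straight through the squares. Each term of the sum is then a configuration drawn in $N$, which proves stability.

In (b) and (c) a term belongs to an intersection point $p$, lying in a disc or in the square of a crossing $e(p)$. Its diagram $D^p$ can be drawn so that all other squares are traversed straight. Erasing a chord $e\ne e(p)$ of $D$ erases exactly those chords of $D^p$ which lie in the square of $e$. Erasing $e(p)$ removes the term. So the value on $D_s$ is a sum of terms $\pm s_{e(p)}F(D^p_{s'})$, where each entry of $s'$ is $1$ or an entry of $s$. The factor $s_{e(p)}$ is absent if $p$ lies in a disc, and in case (a). The degree therefore grows by at most one.
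\end{proof}

\subsection{From a filling curve to all curves}\label{std}
Fix $g\ge2$ and $n=2g$. Let $\Si_g$ be the hyperbolic surface obtained from a regular $4g$-gon by gluing opposite sides, and let $\pi$ be its fundamental group based at the centre. The geodesics joining the midpoints of opposite sides give generators $a_1,\dots,a_n$ of $\pi$. They meet only at the centre, and their complement is a disc. So every closed geodesic crosses one of them transversally. We number and orient them so that their intersection matrix $\Om_0$ has entries $\mathrm{sgn}(j-i)$. The inverse matrix has entries $(-1)^{i+j}\mathrm{sgn}(j-i)$.

A \emph{program} is a finite sequence of steps which starts with a circle. Each step chooses one or two loops of the graph built so far and appends a rose with two petals by means of $\mu$ or $\beta$. Applied to a curve on any surface, a program gives an integer combination of configurations. The coefficient of a configuration is the product of the coefficients of its successive pairs.

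Let $\gamma\in\pi$ be \emph{filling}, that is, $\gamma\ne1$ and its geodesic cuts $\Si_g$ into discs. We allow $\gamma$ to be a proper power. Call $w\in\pi$ \emph{reachable} if its conjugacy class is $\varphi u$, for a loop $u$ and a configuration $\varphi$ which has non-zero coefficient in the result of some program applied to $\gamma$. Programs can be concatenated, so finitely many reachable elements are reached by a single $\varphi$.

\subsubsection{\bf Lemma}\label{reach}
{\em Every element of $\pi$ is reachable.}

\begin{proof}
Compute $\beta$ and $\mu$ using small generic perturbations of geodesics. Crossings of parallel branches, and the three correction terms in $\mu$, give commuting pairs. All other terms come from transverse crossings of geodesics and are non-commuting pairs. For these the sign is determined by the pair. For $\{x,y\}$ in $\beta$ it is the sign with which the axes of $x$ and $y$ cross. For $\{h,h'\}$ in $\mu$ it is the sign with which the axis $L$ of $hh'$ crosses $h^{-1}L$. So such terms never cancel. This has two consequences.

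(i) If $x,y$ are reachable and their axes cross, then the whole subgroup generated by $x,y$ is reachable.

(ii) If $x$ is reachable and its axis $L$ crosses $wL$, then $w$ is reachable. Indeed, parametrize $L$ so that $L(t+1)=xL(t)$, and let $L(t')=wL(t)$. Then $t'-t\notin\Z$, as $\pi$ acts freely and $wL\ne L$. Replacing $w$ by a suitable $h=x^kw$ we get $0<t'-t<1$. So $\{h,h^{-1}x\}$ occurs in $\mu(x)$, and $w$ is a word in this pair.

Let $\mathcal L$ be the closure, in the space of geodesics of the hyperbolic plane, of the set of axes of non-trivial reachable elements. If two geodesics of $\mathcal L$ cross, then all geodesics joining their endpoints belong to $\mathcal L$. This follows from (i) by approximation, since the endpoints of the axis of $x^ky^k$ tend to the attracting point of $x$ and the repelling point of $y$.

Call a subset $B$ of the circle at infinity \emph{complete} if all geodesics with both ends in $B$ belong to $\mathcal L$. Suppose that $B$ is complete and $L\in\mathcal L$ crosses a geodesic with ends in $B$. Any point of $B\setminus\partial L$ is then joined to a point of $B$ by a geodesic crossing $L$. Hence $B\cup\partial L$ is complete. Since $\gamma$ is filling, the union of the lifts of its geodesic is connected. By induction the set of all their endpoints is complete. This set is dense, so $\mathcal L$ contains all geodesics.

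For $w\ne1$ the geodesics $L$ which cross $wL$ transversally form a non-empty open set: take endpoints $p,p'$ on one side of the axis of $w$ with $p<wp<p'$. Now (ii) applies.
\end{proof}

\subsection{The associative algebra of a rose}
Now let $\Si$ have arbitrary genus. Let $x=(x_1,\dots,x_n)$ be elements of $\pi_1\Si$, viewed as a map from a rose $\Ga_0$. Assume that the intersection matrix $\Om=(x_i\cdot x_j)$ is invertible, with inverse $(\Om^{ij})$. Put
$$
A=\Q\la\!\la X_1,\dots,X_n\ra\!\ra,\qquad q=\sum_{i,j}\Om^{ij}X_iX_j.
$$
Take a standard presentation of $\pi_1\Si$ by a free group $G$ and a relator $\zeta$, and lift the $x_i$ to $\tilde x_i\in G$. Let $T$ be the completed group algebra of $G$, with augmentation ideal $I$, so that $I/I^2=H:=H_1(\Si;\Q)$. Put $X_i=\log\tilde x_i$, and let $Y_j\in I$ lift a basis of the orthogonal complement of the classes of the $x_i$ in $H$. Then $T=\Q\la\!\la X,Y\ra\!\ra$. Inverting $\zeta$ if necessary, the quadratic part of $z=\log\zeta$ is $q$ plus a non-degenerate form in the $Y_j$. Write
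$$
z=\sum_iX_iz_i+\sum_jY_jz^j .
$$
The linear parts of the $z^j$ form a basis of the span of the $Y_j$. So the equations $z^j=0$ have a unique solution $Y=Y(X)$ without constant term, and it has order $\ge2$. Therefore
$$
V(x):=T/(z,z^j)=A/J(x),\qquad J(x)=(r),\qquad r=z(X,Y(X))=q+\dots
$$
This is a quotient of the completed group algebra $\Lambda=T/(z)$ of $\pi_1\Si$. Let $\rho:\pi_1\Si\to V(x)$ be the natural map, so that $\rho(x_i)=e^{X_i}$. If $\Si$ has genus $g$, then $V(x)=\Lambda$.

\subsubsection{\bf Lemma}\label{stable}
{\em The kernel of $\Lambda\to V(x)$ is independent of all choices, and does not change under automorphisms of $\pi_1\Ga_0$. The ideal $J(x)$ and the element $\rho(y)\in A/J(x)$ are stable functions of a rose $(x_1,\dots,x_n,y)$ with $\det\Om\ne0$.}

\begin{proof}
Let $W$ be a finite-dimensional augmented algebra with nilpotent augmentation ideal. An augmented homomorphism $\Lambda\to W$ defines a local system of free right $W$-modules of rank one on $\Si$, again denoted by $W$, with an augmentation to $\Q$. Call it \emph{admissible} if the fundamental class of $\Si$ lies in the image of
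$$
H_2(\Si,\Ga_0;W)\longrightarrow H_2(\Si,\Ga_0;\Q).
$$
Here relative homology is that of the mapping cylinder.

The cellular complex of $\Si$ is $W\to I\otimes_TW\to W$. Its first map sends $w$ to $(\zeta-1)\otimes w=z\otimes w$. The right $T$-module $I$ is free on the $X_i,Y_j$, and the complex of $\Ga_0$ embeds as $\bigoplus_iX_i\otimes W\to W$. Hence
$$
H_2(\Si,\Ga_0;W)=\{w\in W:\ z^jw=0\text{ for all }j\},\qquad H_2(\Si,\Ga_0;\Q)=\Q[\Si].
$$
Elements of augmentation $1$ are invertible. So $W$ is admissible if and only if $\Lambda\to W$ factors through $V(x)$. This proves the first assertion. It also shows that $J(x)$ and $\rho(y)\in A/J(x)$ are unchanged by simultaneous conjugation of $x$ and $y$.

Let $N$ be the neighbourhood of a generic representative of $(x,y)$, and let $R$ run over its complementary regions. Excision and duality give $H_2(\Si,N;W)=\bigoplus_RH^0(R;W)$. By the exact sequence
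$$
H_2(\Si,\Ga_0;W)\to H_2(\Si,N;W)\to H_1(N,\Ga_0;W),
$$
admissibility means that there are flat sections $\sigma_R$ of augmentation $1$ such that $\sum_R[\partial R]\otimes\sigma_R=0$ in $H_1(N,\Ga_0;W)$. These sections trivialize $W$ along $\partial N$. If $N$ is embedded in another surface $\Si'$, use them to glue $W|_N$ to the trivial local system on the complement of $N$ in $\Si'$. The result is admissible by the same criterion, and has the same holonomy on $N$.

Apply this to the truncations $W$ of $V(x)$. We see that the ideal $J'(x)$ computed on $\Si'$ is contained in $J(x)$, and that $\rho'(y)$ maps to $\rho(y)$. By symmetry the ideals are equal.
\end{proof}

The sections $\sigma_R$ are akin to colourings by Rump's solutions of the Yang--Baxter equation built from radical rings \cite{Ru}.

\subsubsection{\bf Lemma}\label{poly}
{\em For each $m$ there are $d,d'$, depending only on $n$ and $m$, with the following property. Let $D$ be a diagram of a rose $(x,y)$. For those $D_s$ which have $\det\Om\ne0$ one can choose the generator $r=q+\dots$ of $J(x)$, and a representative of $\rho(y)$ in $A$, so that each of their coefficients in degrees $\le m$ has the form $P(s)/(\det\Om)^d$ with $\deg P\le d'$.}

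\begin{proof}
Draw $D$ on a surface. Near each crossing attach a tube through which one branch can bypass the other. All $D_s$ are now drawn on one surface $\Si$. Each petal is represented in $G$ by a product of fixed elements and of factors $h_e^{1-s_e}=1+(1-s_e)(h_e-1)$ with $h_e\in G$. Fix an identification of $T$ with the completed tensor algebra of $H$. Then the components of degree $k$ of $\xi_i=\log\tilde x_i$ and of $\tilde y$ are polynomials of degree $\le k$ in $s$.

It remains to compute $r$ and $\rho(y)$ from these by formulae whose degree does not depend on $\dim H$. Let $\bar x_i\in H$ be the linear part of $\xi_i$. Decompose $h\in H$ as $\sum c_i(h)\bar x_i+h^\perp$, with $h^\perp$ orthogonal to the $\bar x_i$. The $c_i(h)$ are polynomials in the $\bar x_i$, of degree bounded in terms of $n$, divided by $\det\Om$. Define an automorphism of $T$ by $\theta(h)=\sum c_i(h)\xi_i+h^\perp$. Then $1-\theta$ raises degrees and $\theta^{-1}=\sum_k(1-\theta)^k$.

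Put $z'=\theta^{-1}z$. Let $\partial_h$ be the contraction of the first tensor factor with the covector for which the quadratic part of $z'$ goes to $h$. This covector does not depend on $s$. Substitution of $Y(X)$ is the homomorphism $\eta:T\to A$ determined by the recursion
$$
\eta(h)=\sum_ic_i(h)X_i-\eta\big(\partial_{h^\perp}z'_{\ge3}\big),
$$
and $r=\eta(z')$, $\rho(y)=\eta\theta^{-1}(\tilde y)$. Up to degree $m$ this needs at most $m$ iterations, each of polynomial degree bounded in terms of $n$ and $m$.
\end{proof}

\subsection{Coordinates}
Put $\Delta=\det\Om\cdot\prod_{i<j}(\Om^{ij}\det\Om)$. This is a polynomial in the intersection numbers, and $\Delta(\Om_0)\ne0$. Call a function defined for $\Delta\ne0$ \emph{regular} if its product with some power of $\Delta$, extended by zero, is of finite type. Regular functions form an algebra. By Lemma~\ref{poly}, a stable function which is a fixed polynomial in $1/\Delta$, the entries of $\Om$, and the coefficients of $r$ and of a representative of $\rho(y)$, is regular.

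The operation $\beta_{x_1}$ produces roses only up to \emph{twists}
$$
x_j\mapsto x_1^{t_j}x_jx_1^{-t_j},\qquad t_j\in\Z,\quad j=2,\dots,n,
$$
so we need twist invariant functions. Assume $\Delta\ne0$ and let $r_{ijk}$ be the coefficient of $X_iX_jX_k$ in $r$. Put $\tau_1=\tau_2=0$ and
\begin{equation}\label{tau}
\tau_j=\frac{\Om^{2j}r_{21j}-\Om^{1j}r_{22j}-\Om^{21}r_{2jj}}{(\Om^{2j})^2},\qquad j\ge3.
\end{equation}
The ideal $J(x)$ determines the cubic part of $r$ up to $lq+ql'$, where $l=\sum l_iX_i$ and $l'=\sum l'_iX_i$. This changes $r_{21j}$, $r_{22j}$, $r_{2jj}$ by $l_2\Om^{1j}+\Om^{21}l'_j$, $\ l_2\Om^{2j}$, $\ \Om^{2j}l'_j$ respectively. So $\tau_j$ depends only on $\Om$ and $J(x)$.

Let $\hat J(x)$ be the kernel of the surjection
$$
A\longrightarrow V(x),\qquad X_j\mapsto\hat X_j:=\Ad(e^{\tau_jX_1})X_j.
$$
It is again generated by one series with lowest term $q$. For a free loop $u$ on $\Si$ let $b_i(u)$ be the class of $\Ad(e^{\tau_iX_1})\rho(\beta_{x_i}(u))$ in $V(x)/[\hat X_i,V(x)]$. We view it as an element of the quotient of $A/\hat J(x)$ by the commutators with $X_i$.

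Since $n\ge4$, for each $i$ we can fix two distinct indices $k,l$ different from $i$. Lemma~\ref{grob} and Corollary~\ref{comm} then describe $\hat J(x)$ and $b_i(u)$ by sequences of numbers. For a configuration $(\varphi,x)$ of $\Ga\sqcup\Ga_0$ we call \emph{coordinates} the entries of $\Om$ and the numbers describing $\hat J(x)$ and all $b_i(\varphi u)$, where $u$ runs over the loops of $\Ga$.

\subsubsection{\bf Lemma}\label{coord}
{\em The coordinates are regular and twist invariant.}

\begin{proof}
Lemmas~\ref{stable}, \ref{poly} and \ref{grob} show that the numbers describing $\hat J(x)$ are regular. With Corollary~\ref{comm}, they show the same for the numbers describing the class of $\Ad(e^{\tau_iX_1})\rho(y)$. The latter are invariant under $y\mapsto x_iyx_i^{-1}$, so Lemma~\ref{ops}(c) gives regularity of $b_i$.

A twist does not change the quotient $V(x)$ of $\Lambda$. It replaces the generators $X_j$ by $\Ad(e^{t_jX_1})X_j$, with $t_1=0$. In the new generators the cubic part of $r$ changes by
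$$
-\sum_{i,j}\Om^{ij}\big(t_i[X_1,X_i]X_j+t_jX_i[X_1,X_j]\big).
$$
For $j\ge3$ this adds $-\Om^{2j}(t_j-t_2)$ to $r_{21j}$ and does not affect $r_{22j}$ or $r_{2jj}$. So $\tau_j$ becomes $\tau_j-t_j+t_2$ for $j\geq 2$. Also $\beta_{x_i}(u)$ is conjugated by $x_1^{t_i}$. Thus all $\hat X_j$ and all $b_i(u)$ undergo one and the same automorphism $\Ad(e^{t_2X_1})$ of $V(x)$, and the coordinates do not change.
\end{proof}

\subsection{\bf Main Theorem}
{\em Integer valued finite type invariants distinguish all flat virtual knots.}

\begin{proof}
Let $K\ne K'$ be represented by curves $\gamma,\gamma'$ on surfaces of the least possible genera $g\ge g'$. A curve on a torus is homotopic into an annulus, so a knot of genus $\le1$ is trivial. Hence $g\ge2$, and we may assume that $\gamma$ lies on the surface $\Si_g$ of \S\ref{std}. It is filling: otherwise, capping off a neighbourhood of its geodesic with discs would lower the genus. Let $a=(a_1,\dots,a_n)$.

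\smallskip
{\sc Claim I}: {\em Let $x$ be a rose on a surface $\Si$ of genus $\le g$, with $\Om=\Om_0$ and $\hat J(x)=\hat J(a)$. Then, after a twist of $x$, we have $\tau(x)=\tau(a)$, and there is an orientation preserving homeomorphism $f:\Si_g\to\Si$ with $f(a)=x$.}

\smallskip
As $\Om_0$ is unimodular, $\Si$ has genus $g$ and $x$ is a basis of $H_1(\Si;\Z)$. So the $\tilde x_i$ generate every nilpotent quotient of $G$. Modulo terms of degree $\ge4$ we therefore have $r=\log w(e^{X_1},\dots,e^{X_n})$ for a group word $w$. The same holds for $a$, with a word $w_0$. The two series agree up to degree two, so $ww_0^{-1}$ lies in the third term of the lower central series. Hence their cubic parts differ by a Lie element with integer coefficients. Since $\Om_0^{ij}=\pm1$ for $i\ne j$, formula \eqref{tau} shows that $t_j=\tau_j(x)-\tau_j(a)$ are \emph{integers}.

Twisting by these we get $\tau(x)=\tau(a)$, and hence $J(x)=J(a)$. So the completed group algebras of $\pi$ and $\pi_1\Si$ are isomorphic, by a map sending $a_i$ to $x_i$. Surface groups are residually torsion-free nilpotent \cite{Ba}, so they embed in their completed group algebras. The $a_i$ generate $\pi$, so we obtain an injection $\pi\to\pi_1\Si$. Its image is not free, hence has finite index, and the index is $1$ by the Euler characteristic. By the Dehn--Nielsen theorem this isomorphism comes from a homeomorphism. It preserves intersection numbers, hence orientation. This proves Claim I.

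\smallskip
We shall use three known facts about the group $\pi$.
\begin{itemize}
\item[(1)] Two tuples on which every word takes conjugate values are simultaneously conjugate. This holds in any torsion-free hyperbolic group \cite{BV}.
\item[(2)] Non-conjugate elements remain non-conjugate in some finite quotient \cite{St}.
\item[(3)] The varieties $\mathrm{Hom}(\pi,GL_k(\C))$ are irreducible \cite{RBC}.
\end{itemize}

{\sc Claim II}: {\em On $\Si_g$, with the rose $a$, the elements $b_1(u),\dots,b_n(u)$ determine the free loop $u$.}

\smallskip
Call a function $\pi\to\C$ polynomial if its linear extension kills a power of the augmentation ideal. These functions form an algebra, closed under $y\mapsto y^{-1}$. We first show that those which are invariant under conjugation by $a_i$ separate the classes of $\sim_{a_i}$.

Let $y\not\sim_{a_i}y'$. The centralizer of $a_i$ is generated by $a_i$, so by (1) there is a word $w$ such that $w(a_i,y)$ and $w(a_i,y')$ are not conjugate. By (2) their traces differ as functions on some $\mathrm{Hom}(\pi,GL_k(\C))$. By (3) they differ on a formal arc through the trivial representation, that is, in a representation $\psi:\pi\to1+tM_k(\C[[t]])$. The Taylor coefficients of $\mathrm{tr}\,\psi(w(a_i,y))$ are invariant polynomial functions of $y$, and one of them separates $y$ from $y'$.

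An invariant polynomial function vanishes on $[\log a_i,\Lambda]$. As an algebra of such functions separates the classes of $\sim_{a_i}$, these classes are linearly independent in $\Lambda/[\log a_i,\Lambda]$. So $b_i(u)$ determines $\beta_{a_i}(u)$. If $u$ is trivial, all these sums vanish. Otherwise the geodesic of $u$ crosses some $a_i$ transversally, and $\beta_{a_i}(u)\ne0$ as in Lemma~\ref{reach}. Its terms are representatives of $u$. This proves Claim II.

\smallskip
By Lemma~\ref{reach} there is a program, with graph $\Ga$ and loops $u_1,\dots,u_n$, whose result on $\gamma$ contains with non-zero coefficient a configuration $\varphi_0$ such that $\varphi_0u_i$ is the class of $a_i$. Continue the program as follows: append the circle $x_1=\varphi u_1$, and attach to it the petals $x_j$ given by $\beta_{x_1}(\varphi u_j)$, $j=2,\dots,n$. For any curve $\delta$ on any surface we obtain a finite integer combination $\Theta(\delta)$ of configurations $(\varphi,x)$ modulo twists. The map $\Theta$ commutes with orientation preserving homeomorphisms. The term $(\varphi_0,a)$ has a non-zero coefficient $c$ in $\Theta(\gamma)$.

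Call a term of $\Theta(\gamma)$ or $\Theta(\gamma')$ \emph{good} if $\Delta\ne0$ and all its coordinates agree with those of $(\varphi_0,a)$. By Claims I and II and by (1), a good term is the image of $(\varphi_0,a)$ under an orientation preserving homeomorphism. The first component of $\varphi$ is the curve itself. Since $K\ne K'$, it follows that $\Theta(\gamma')$ has no good terms. It also follows that every good term of $\Theta(\gamma)$ is the image of $(\varphi_0,a)$ under a homeomorphism fixing the class of $\gamma$, and so has the same coefficient $c$.

For each of the finitely many other terms with $\Delta\ne0$ choose a coordinate $f_\alpha$ whose value $c_\alpha$ on that term differs from its value on $(\varphi_0,a)$. By Lemma~\ref{coord}, for large $k$ the function
$$
F=\Delta^k\prod_\alpha(f_\alpha-c_\alpha),
$$
extended by zero, is twist invariant and of finite type. It takes one and the same non-zero value on all good terms, and vanishes on the remaining ones. Applying Lemma~\ref{ops} to each step of $\Theta$, starting from the last, we see that $v=F\circ\Theta$ is a finite type invariant of flat virtual knots. It satisfies $v(K)\ne0=v(K')$, and a multiple of it is integer valued.
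\end{proof}

\appendix
\section{}

The first lemma is the argument with non-overlapping leading monomials used in the Appendix of \cite{KMW}, applied to a power series. For the Corollary it matters that the leading monomial can be chosen at will.

\subsection{\bf Lemma}\label{grob}
{\em Let $r\in A$ have lowest term $\sum q_{ij}X_iX_j$, with $(q_{ij})$ skew-symmetric and $q_{kl}\ne0$. Then the words which do not contain $X_kX_l$ form a topological basis of $A/(r)$. The coordinates of an element $f\in A$ in this basis are universal polynomials in $1/q_{kl}$ and the coefficients of $f$ and $r$. The coordinates of $X_kX_l$ determine the ideal $(r)$.}

\begin{proof}
Work modulo words of length $>m$. Declare longer words to be smaller, and order words of equal length lexicographically, with $X_k$ the largest letter and $X_l$ the next. As $q_{kk}=0$, the leading monomial of $r$ is $X_kX_l$. It does not overlap itself, and rewriting it never shortens a word. The diamond lemma \cite{Be} gives the basis, and the rewriting gives the polynomials. The difference between $X_kX_l$ and its normal form lies in $(r)$ and satisfies the hypothesis of the Lemma. The quotient by it has the same basis, so it generates $(r)$.
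\end{proof}

\subsection{\bf Corollary}\label{comm}
{\em Let $V=A/(r)$ and $i\ne k,l$. There is a system of coordinates on $V/[X_i,V]$ consisting of finite linear combinations of the above coordinates, with coefficients independent of $r$.}

\begin{proof}
Multiplication by $X_i$ on either side takes basis words to basis words. So in this basis the operator $[X_i,\ ]$ is homogeneous and does not depend on $r$.
\end{proof}

\subsection{Algebras with two products}
View a permutation as a finite set with two linear orders. Call it \emph{simple} if it has at least four entries and no proper subset with more than one entry is an interval for both orders. Let $\oplus$ and $\ominus$ denote substitution of two permutations into the increasing and the decreasing permutation of length two. Both operations are associative.

The substitution decomposition \cite{AA} identifies permutations with planar rooted trees of the following kind. The leaves are the entries. Each vertex is either a simple permutation, or a symbol $\oplus$ or $\ominus$ with at least two children. No two $\oplus$-vertices, and no two $\ominus$-vertices, are adjacent. Substitution is grafting followed by merging adjacent $\oplus$-vertices and adjacent $\ominus$-vertices.

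Suppose that a vector space $M$ has two associative products $\oplus,\ominus$ and a multilinear operation for each simple permutation, with no further relations required. Then every permutation with entries labelled by elements of $M$ has a value in $M$. Two entries consecutive in both orders may be merged into one, labelled by their $\oplus$- or $\ominus$-product, without changing this value.

\subsection{\bf Lemma}\label{two}
{\em There is such a space $M=\prod_{k\ge1}M_k$, whose operations respect the filtration by the $M_{\ge k}$ additively, with elements $\sfa,\sfb,\sfz_1,\dots,\sfz_\ell$ such that
\begin{equation}\label{inv}
\sfa\oplus\sfb=\sfb\oplus\sfa=\sfa\ominus\sfb=\sfb\ominus\sfa=-\sfa-\sfb
\end{equation}
and the following holds. The permutations labelled by $\sfa,\sfb,\sfz_i$ in which no two entries $\sfa,\sfb$ are consecutive in both orders have linearly independent values.}

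\begin{proof}
Define recursively a graded set $B=\{\sfa,\sfc\}\sqcup B_0\sqcup B_\oplus\sqcup B_\ominus$, where $\sfa$ and $\sfz_i$ have degree $1$, $\sfc$ has degree $2$, and degrees add:
\begin{itemize}
\item $B_0$ consists of the $\sfz_i$ and the symbols $\sigma(t_1,\dots,t_k)$ with $\sigma$ simple and $t_j\in B$;
\item $B_\oplus$ consists of the words of length $\ge2$, except $\sfa\sfa$, in the alphabet $L_\oplus=\{\sfa\}\sqcup B_0\sqcup B_\ominus$;
\item $B_\ominus$ consists of the words of length $\ge2$, except $\sfa\sfa$, in the alphabet $L_\ominus=\{\sfa\}\sqcup B_0\sqcup B_\oplus$.
\end{itemize}
There are finitely many elements in each degree. Let $M$ be the completed span of $B$, and let $M^0,M^\oplus,M^\ominus$ be those of $B_0,B_\oplus,B_\ominus$.

The non-empty words in $L_\oplus$ are $\sfa\sfa$ and the elements of $B\setminus\{\sfc\}$. So the rule $\sfc\mapsto\sfa^2(1+\sfa)^{-1}$ identifies $M$, as a filtered space, with the completed free non-unital associative algebra on $L_\oplus$. This defines the product $\oplus$. The product $\ominus$ is defined in the same way, and simple permutations act by multilinear extension of the symbols $\sigma(\dots)$. Put $\sfb=\sfc-\sfa$. For both products $\sfb=(1+\sfa)^{-1}-1$, which gives \eqref{inv}.

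In the trees of the permutations in question, no $\oplus$- or $\ominus$-vertex has two consecutive children which are leaves labelled $\sfa$ and $\sfb$. Apart from the leaves $\sfa,\sfb$, such trees fall into three sets according to the root: $R_0$ (a leaf $\sfz_i$ or a simple permutation), $R_\oplus$ and $R_\ominus$. Let $P$ be the plane spanned by $\sfa,\sfb$, or equivalently by $\sfa,\sfc$. Modulo $P$ the three sets take values in $M^0$, $M^\oplus$ and $M^\ominus$ respectively. So it suffices to show, by induction on $m$, that in each set the trees with at most $m$ leaves have values independent modulo $P$.

For $R_0$ this holds because tensor products of independent vectors are independent. For $R_\oplus$ let $Y$ be the finite set of trees in $R_0\sqcup R_\ominus$ with fewer than $m$ leaves. By induction, $\sfa$ and the values of $Y$ are independent modulo $\Q\sfc+M^\oplus$, which is the completed span of the words of length $\ge2$ in $L_\oplus$. Looking at the terms of least word length, we see that the resulting homomorphism from $\Q\la\!\la\sfa,Y\ra\!\ra$ to $(M,\oplus)$, with a unit adjoined, is injective.

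The series $1,\sfa^j,\sfb^j$ $(j\ge1)$ are independent in $\Q[[\sfa]]$, as one sees from their poles at $\infty$ and $-1$. Hence, as in Magnus's embedding of a free group, the words in $\sfa,\sfb,Y$ containing neither $\sfa\sfb$ nor $\sfb\sfa$ are independent. They include $\sfa$, $\sfb$ and all trees of $R_\oplus$ with at most $m$ leaves. The case of $R_\ominus$ is symmetric.
\end{proof}

\end{document}
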